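\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Riem}{\mathcal{R}\mathrm{iem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}
\title{A conformal proof of the surgery invariance of the space of
positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chernysh's theorem that the spaces of positive scalar
curvature metrics on two compact manifolds are homotopy equivalent when the
manifolds are related by a surgery which, together with its reverse, has
codimension at least three. The deformations are given by explicit formulae,
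and their curvature is controlled by superharmonic conformal factors. The
Gromov--Lawson construction is not used.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth compact manifold $X$, let $\Riem^{+}(X)$ be the space of Riemannian
metrics of positive scalar curvature (psc-metrics) on $X$, with the $C^\infty$
topology. Gromov and Lawson \cite{GL} and Schoen and Yau \cite{SY} showed that
non-emptiness of this space is preserved by surgery in codimension at least
three. Our purpose is to give an elementary proof of the following refinement,
which appears below as Theorem \ref{main}.

\medskip
\noindent{\bf Main Theorem.}
{\em Let $X$ be a smooth compact $n$-manifold and let $Y$ be the result of a
surgery on an embedded sphere $S^{p}\subset X$, where $n=p+q+1$ and $p,q\geq 2$.
Then $\Riem^{+}(X)$ is homotopy equivalent to $\Riem^{+}(Y)$.}
\medskip

The theorem is due to Chernysh \cite{Che}. Walsh published a proof in
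\cite{Walsh}, Ebert and Frenck gave a complete account in \cite{EF}, and
Korda{\ss} treated other curvature conditions in \cite{Kor}. The common strategy,
which we keep, is to compare $\Riem^{+}(X)$ with a subspace of metrics that are
standard near the surgery sphere. In those papers the comparison has two parts.
The first is a family version of the Gromov--Lawson construction: one adapts
tubular neighbourhoods, bends a hypersurface in $X\times\R$ along a carefully
designed curve, and adjusts the metric on the resulting neck. This does not
preserve standard metrics, so a second deformation, of warping functions, is
needed to restore them. The second part is also delicate; see
\cite[\S3]{Che} and \cite[\S\S1, 4]{EF}.

We replace each part by a short computation. For the first, we pass from a given
metric to the standard one by a logarithmic cut-off. At distance $r$ from the
sphere this produces scalar curvature of size at most $O(\eps r^{-2})$, with
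$\eps$ as small as we please. In codimension at least three, a conformal factor
growing like $r^{-1/2}$ contributes a fixed positive multiple of $r^{-2}$, which
absorbs the error (Lemmas \ref{extend} and \ref{thin}). The metrics are then
standard on a thin tube. For the second part we write the standard metric so that
its disk factor is conformally flat. One formula then plants a small copy of this
disk inside the thin tube, linear interpolation of conformal factors supplies the
homotopy, and a dilation brings the copy to full size (Lemma \ref{thick}). Apart
from the conformal change formula and elementary homotopy theory, the only result
quoted in the proof is the theorem of Palais which turns a weak equivalence into
a homotopy equivalence.

Several of the ingredients have earlier sources. Conformal factors which blow up
along the surgery sphere go back to Schoen and Yau \cite{SY}; see also Lohkamp
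\cite[\S4]{Loh}. Cutting off a homotopy parameter logarithmically is the method
by which B\"ar and Hanke prove Gromov's local flexibility lemma \cite{BH}. That
lemma requires the $1$-jet of the metric to stay fixed along the submanifold, and
the role of our conformal factor is to remove this requirement. A conformal
correction similar to the one that begins Lemma \ref{thin} is used in \cite{AFH}.
Convexity of the set of psc-metrics in a conformal class is well known \cite{AB},
and Marques uses conformal methods to deform conformally flat and rotationally
symmetric metrics in \cite[\S3]{Mar}. What is new here, to our knowledge, is the
proof of the Main Theorem obtained by combining these ideas. The papers
\cite{Che,EF} also standardise metrics near submanifolds other than round
spheres. The Main Theorem does not need this, and we do not pursue it.

\section{Background}

We begin with surgery. A framing of the surgery sphere identifies an open subset
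of $X$ with $S^{p}\times\R^{q+1}$. We write its points as $(y,x)$ and put
\[
r=|x|,\qquad S=\{r=0\},\qquad N(\rho)=\{r\leq\rho\}.
\]
The result of the surgery is
\begin{equation}\label{Y}
Y=(X\setminus S)\cup(\R^{p+1}\times S^{q}),
\qquad (y,r\theta)\sim(ry,\theta)
\quad(y\in S^p,\ \theta\in S^q,\ r>0).
\end{equation}
The same construction, applied to $\R^{p+1}\times S^{q}\subset Y$, gives back
$X$. We assume throughout that $p,q\geq2$, and write $ds_p^2$ for the unit round
metric on $S^p$.

Let $R_g$ be the scalar curvature of a metric $g$ and let
$\Delta_g=\operatorname{div}\operatorname{grad}$. In dimension $d\geq 3$, for a
smooth function $u>0$,
\begin{equation}\label{conf}
R_{u^{4/(d-2)}g}=u^{-\frac{d+2}{d-2}}L_gu,
\qquad L_gu=-c_d\Delta_gu+R_gu,\qquad c_d=\tfrac{4(d-1)}{d-2}.
\end{equation}
We call $u$ {\em superharmonic} if $\Delta_g u\leq0$.

We will need a smooth version of the classical fact that a minimum of
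superharmonic functions is superharmonic. Fix a smooth concave function
$\mu:[0,\infty)\to[0,1]$ with $\mu(t)=t$ for $t\leq\frac12$ and $\mu(t)=1$ for
$t\geq2$. For positive functions $u$ and $v$, set
\[
u\wedge v=u\,\mu(v/u).
\]
This equals $v$ where $v\leq u/2$, and equals $u$ where $v\geq2u$.

\begin{Lemma}\label{min}
If $u$ and $v$ are smooth, positive and superharmonic, then so is $u\wedge v$.
\end{Lemma}

\begin{proof}
With $t=v/u$, the chain rule gives
\[
\Delta(u\wedge v)=\bigl(\mu(t)-t\mu'(t)\bigr)\Delta u+\mu'(t)\Delta v
+u\,\mu''(t)|dt|^2 .
\]
Each term is non-positive, because $\mu''\leq0$ and $0\leq t\mu'(t)\leq\mu(t)$.
\end{proof}

Next we define the standard metric. Put $m=(q-1)/2$, and note that $4^m\geq 2$.
For a smooth positive function $u$ on $\R^{q+1}$, let
\[
h[u]=ds_p^2+u^{2/m}|dx|^2\qquad\text{on }S^p\times\R^{q+1}.
\]
The first factor has positive scalar curvature. Hence, by \eqref{conf} with
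$d=q+1$,
\begin{equation}\label{model}
h[u]\text{ is a psc-metric whenever $u$ is superharmonic on }\R^{q+1}.
\end{equation}
On $\R^{q+1}\setminus\{0\}$ we have
$\Delta r^{-\alpha}=\alpha(\alpha-2m)r^{-\alpha-2}$, so $r^{-m}$ is superharmonic
and $r^{-2m}$ is harmonic. Define
\[
u_1=r^{-m}\wedge1=r^{-m}\mu(r^m),\qquad h=h[u_1].
\]
Since $u_1=1$ for $0<r\leq\frac14$, it extends smoothly over the origin, and $h$
is a psc-metric. Since $u_1=r^{-m}$ for $r\geq4$,
\begin{equation}\label{neck}
h=ds_p^2+r^{-2}dr^2+ds_q^2\qquad\text{for }r\geq4.
\end{equation}
Thus the second factor of $h$ is a capped cylinder, which serves as our torpedo
metric. We put
\[
\Riem^+_\rho(X)=\{g\in\Riem^+(X): g=h\text{ on }N(\rho)\},
\qquad \Riem^+_{std}(X)=\Riem^+_5(X).
\]

The following lemma plants a copy of the torpedo in an arbitrarily small
coordinate disk, while changing the metric very little away from the origin.

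\begin{Lemma}\label{copy}
The function $u_1$ belongs to a smooth family $u_\lambda$, $0<\lambda\leq1$, of
positive superharmonic functions on $\R^{q+1}$ such that
\begin{enumerate}
\item $u_\lambda=u_1$ for $r\geq4$;
\item $u_\lambda(\lambda x)=\lambda^{-m}u_1(x)$ for $|x|\leq5$;
\item $u_\lambda\to u_1$ as $\lambda\to0$, in $C^\infty$ on compact subsets of
$\R^{q+1}\setminus\{0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Set
\[
u_\lambda(x)=
\begin{cases}
\lambda^{-m}u_1(x/\lambda), & r\leq5\lambda,\\[2pt]
r^{-m}\wedge\bigl(1+(20\lambda)^mr^{-2m}\bigr), & r\geq4\lambda.
\end{cases}
\]
Both expressions are superharmonic, by Lemma \ref{min}. The first equals $r^{-m}$
when $r\geq4\lambda$. The second is
$r^{-m}\mu\bigl(r^m+(20\lambda/r)^m\bigr)$, which equals $r^{-m}$ when
$r\leq5\lambda$ and also when $r\geq4$. So the two agree on the overlap, (1)
holds, and $\lambda=1$ gives the original $u_1$. Property (2) is the first
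expression, and (3) follows from the second.
\end{proof}

\section{Some observations about conformal deformations}

Let $I=[0,1]$ and let $D$ be the closed unit disk in $\R^k$, $k\geq0$. When
$k=0$, it is a point and $\p D$ is empty. Fix a smooth function
$\beta:[0,\infty)\to I$ which is $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$.

Our first observation is that a deformation of psc-metrics near $S$ can be
extended over $X$, after a conformal change away from $S$. It contains the only
substantial estimate of the paper.

\begin{Lemma}\label{extend}
Let $g_z$, $z\in D$, be a continuous family in $\Riem^+(X)$. Let $g_{z,s}$,
$s\in I$, be smooth paths of metrics on $N(1)$, depending continuously on $z$ in
the $C^\infty$ topology on $I\times N(1)$. Suppose that $g_{z,0}=g_z$ on $N(1)$
and that every $g_{z,s}$ has positive scalar curvature at the points of $S$. Then
there are $\rho\in(0,1)$ and continuous families of metrics $G_{z,s}$ and smooth
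positive functions $v_{z,s}$ on $X$ such that
\begin{enumerate}
\item $G_{z,0}=g_z$;
\item $G_{z,s}=g_{z,s}$ and $v_{z,s}=1$ on $N(\rho)$;
\item $L_{G_{z,s}}v_{z,s}>0$ on $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use two constants $0<2\delta<\eps<1$, of which $\eps$ will be chosen first.
The constants implicit in $O(\cdot)$ are independent of $z$, $s$, $\eps$ and
$\delta$. We mostly omit the subscripts $z,s$.

\medskip
\noindent{\bf Stage 1: cutting off.}
Let $\chi=\beta\bigl((r/\delta)^\eps\bigr)$. This function is $1$ near $S$ and
$0$ for $r\geq\delta$. Define $G$ at a point $\xi\in N(1)$ to be
$g_{z,s\chi(\xi)}(\xi)$, and put $G=g_z$ elsewhere. Then (1) holds, $G=g_z$
outside $N(\delta)$, and $G=g_{z,s}$ on $N(2^{-1/\eps}\delta)$.

Use the coordinates $x^1,\dots,x^{q+1}$ together with finitely many compact
coordinate patches covering $S^p$. Since
$\p(r/\delta)^\eps=\eps(r/\delta)^\eps\,\p\log r$ and $(r/\delta)^\eps\leq1$ on
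the support of $\chi$, we have $\p\chi=O(\eps r^{-1})$ and
$\p^2\chi=O(\eps r^{-2})$. By compactness, $G$ and $G^{-1}$ are $O(1)$, as are
the first two derivatives of $g_{z,s}(\xi)$ in $(s,\xi)$. On the region
$0<r\leq\eps$ we have $1\leq\eps r^{-1}\leq\eps r^{-2}$, so there the chain rule
gives
\begin{equation}\label{G}
\p G=O(\eps r^{-1}),\qquad \p^2G=O(\eps r^{-2}),
\qquad\text{and hence}\qquad R_G=O(\eps r^{-2}).
\end{equation}

\medskip
\noindent{\bf Stage 2: a singular conformal factor.}
Inner products and Laplacians now refer to $G$. On $N(1)$, let $(\gamma_{ij})$ be
the inverse of the matrix $(\langle dx^i,dx^j\rangle)$ and put
$\sigma=\gamma_{ij}x^ix^j$, summing over $1\leq i,j\leq q+1$. Both matrices are
uniformly bounded and uniformly positive definite, so $\sigma$ is uniformly
comparable to $r^2$. For $0<r\leq\eps$, it follows from \eqref{G} that
$|d\gamma_{ij}|$ and $\Delta x^j$ are $O(\eps r^{-1})$, and that
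$\Delta\gamma_{ij}=O(\eps r^{-2})$. Therefore
\begin{align*}
|d\sigma|^2&=\bigl|2\gamma_{ij}x^i\,dx^j+x^ix^j\,d\gamma_{ij}\bigr|^2
=\bigl(4+O(\eps)\bigr)\sigma,\\
\Delta\sigma&=2\gamma_{ij}\langle dx^i,dx^j\rangle+2\gamma_{ij}x^i\Delta x^j
+4x^i\langle d\gamma_{ij},dx^j\rangle+x^ix^j\Delta\gamma_{ij}\\
&=2(q+1)+O(\eps).
\end{align*}
So the function $f=\sigma^{-1/4}$ satisfies
\[
\Delta f=\tfrac5{16}\sigma^{-9/4}|d\sigma|^2-\tfrac14\sigma^{-5/4}\Delta\sigma
=\Bigl(\frac{3-2q}{4}+O(\eps)\Bigr)\sigma^{-5/4}.
\]
As $q\geq2$, there is $\eta>0$, independent of $z,s,\eps,\delta$, such that for
all sufficiently small $\eps$,
\begin{equation}\label{f}
\Delta f\leq-\eta\, r^{-5/2}\qquad\text{for }0<r\leq\eps.
\end{equation}
Define a positive function on $X\setminus S$, equal to $1$ outside $N(\eps)$, by
\[
w=1+\sqrt\delta\,\beta(r/\eps)f.
\]
By \eqref{f}, $\Delta w<0$ for $0<r\leq\eps/2$. We choose $\eps$ and $\delta$ so
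that $L_Gw>0$ on all of $X\setminus S$, by considering three regions.
\begin{itemize}
\item For $0<r\leq\delta$ we have $1\leq\sqrt{\delta/r}$, so
$w=O(\sqrt{\delta/r})$. By \eqref{G} and \eqref{f},
\[
L_Gw\geq\sqrt\delta\,r^{-5/2}\bigl(c_n\eta-O(\eps)\bigr).
\]
Fix $\eps$ so small that this is positive, whatever the value of $\delta$.
\item For $\delta<r\leq\eps/2$ we have $R_G=R_{g_z}>0$ and $\Delta w<0$, so
$L_Gw>0$.
\item Outside $N(\eps/2)$ we have $G=g_z$, and $\beta(r/\eps)f$ does not depend
on $\delta$ or $s$. Thus
$L_Gw=R_{g_z}+\sqrt\delta\,L_{g_z}\bigl(\beta(r/\eps)f\bigr)$. By compactness, we
may fix $\delta$ so small that this is positive for all $z$.
\end{itemize}

\medskip
\noindent{\bf Stage 3: truncation.}
By the hypothesis along $S$ and compactness, there is $\rho_1\in(0,\delta)$ such
that $G=g_{z,s}$ and $R_G>0$ on $N(\rho_1)$ for all $z,s$. Choose a constant
$\kappa>0$ with $\kappa w\leq\frac12$ outside $N(\rho_1)$ for all $z,s$, and put
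\[
v=1\wedge\kappa w=\mu(\kappa w).
\]
As $r\to0$ we have $w\to\infty$ uniformly in $z,s$. So there is
$\rho\in(0,\rho_1)$ with $v=1$ for $0<r\leq\rho$, and we extend $v$ by $1$ over
$S$. This gives a continuous family of smooth positive functions satisfying (2).
Outside $N(\rho_1)$ we have $L_Gv=\kappa L_Gw>0$. On $N(\rho_1)$ we have $R_G>0$,
and $\Delta v\leq0$ by Lemma \ref{min}, so again $L_Gv>0$. This proves (3).
\end{proof}

We now make a family of metrics standard on a thin tube.

\begin{Lemma}\label{thin}
Every continuous map $(D,\p D)\to(\Riem^+(X),\Riem^+_{std}(X))$ is homotopic,
relative to $\p D$, to a map into $\Riem^+_\rho(X)$ for some $\rho\in(0,1)$.
\end{Lemma}

\begin{proof}
Denote the map by $z\mapsto g_z$. Let $\phi=s(1-s)(1-|z|)$ and, for a constant
$C>0$, define metrics on $N(1)$ by
\[
\ell_{z,s}=(1-s)g_z+sh,\qquad
g_{z,s}=\bigl(e^{-C\phi r^2}\bigr)^{4/(n-2)}\ell_{z,s}.
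\]
Then $g_{z,0}=g_z$, and $g_{z,s}=h$ if $s=1$ or $z\in\p D$. By \eqref{conf}, at
points of $S$,
\[
R_{g_{z,s}}=R_{\ell_{z,s}}+2c_nC\phi\sum_i|dx^i|^2_{\ell_{z,s}}.
\]
When $\phi=0$, the metric $\ell_{z,s}$ is $g_z$ or $h$, so it has positive scalar
curvature. Hence $\phi>0$ on the compact subset of $D\times I\times S$ where
$R_{\ell_{z,s}}\leq0$. For large $C$ it follows that $R_{g_{z,s}}>0$ along $S$
for all $z,s$.

Take $\rho$, $G_{z,s}$ and $v_{z,s}$ from Lemma \ref{extend}, and follow the two
paths
\[
\bigl(1-t+t\,v_{z,0}\bigr)^{4/(n-2)}g_z\quad(t\in I),
\qquad\qquad v_{z,s}^{4/(n-2)}G_{z,s}\quad(s\in I)
\]
one after the other. Both consist of psc-metrics, by \eqref{conf} and the
linearity of $L_{g_z}$. On $N(\rho)$ they restrict to $g_z$ and $g_{z,s}$
respectively. So the resulting homotopy $D\times I\to\Riem^+(X)$ sends the disk
$(D\times\{1\})\cup(\p D\times I)$ into $\Riem^+_\rho(X)$. Pushing
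$D\times\{0\}$ onto this disk within $D\times I$, with its boundary fixed, gives
the required homotopy.
\end{proof}

The last observation takes us from the thin tube to $N(5)$.

\begin{Lemma}\label{thick}
Let $\rho\in(0,1)$. Every continuous map
$(D,\p D)\to(\Riem^+_\rho(X),\Riem^+_{std}(X))$ is homotopic in $\Riem^+(X)$,
relative to $\p D$, to a map into $\Riem^+_{std}(X)$.
\end{Lemma}

\begin{proof}
Denote the map by $z\mapsto g_z$. After precomposing with
$z\mapsto z/\max(|z|,\frac12)$, which is homotopic to the identity relative to
$\p D$, we may assume that $g_z\in\Riem^+_{std}(X)$ for $|z|\geq\frac12$. With
$u_\lambda$ as in Lemma \ref{copy}, put
\[
h_{\lambda,s}=h[(1-s)u_1+su_\lambda],\qquad B_{\lambda,s}=h_{\lambda,s}-h
\qquad(s\in I).
\]
By \eqref{model}, each $h_{\lambda,s}$ is a psc-metric. The tensor
$B_{\lambda,s}$ is supported in $N(4)$, so it extends by zero to $X$, and it
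vanishes if $s=0$ or $\lambda=1$. As $\lambda\to0$ it tends to zero in $C^2$
outside $N(\rho)$, uniformly in $s$. By compactness, there is
$\lambda_0\in(0,\rho/5]$ such that $g_z+B_{\lambda_0,s}$ is a psc-metric outside
$N(\rho)$ for all $z,s$.

Choose a continuous function $\lambda:D\to[\lambda_0,1]$ which is $\lambda_0$ for
$|z|\leq\frac12$ and $1$ on $\p D$. Then
\[
H_{z,s}=g_z+B_{\lambda(z),s}
\]
is a homotopy of $g_z$ relative to $\p D$, and it consists of psc-metrics.
Indeed, if $|z|\leq\frac12$, then $H_{z,s}$ equals $h_{\lambda_0,s}$ on
$N(\rho)$, and is a psc-metric elsewhere by the choice of $\lambda_0$. If
$|z|\geq\frac12$, then it equals $h_{\lambda(z),s}$ on $N(5)$ and $g_z$
elsewhere. In both cases
\[
H_{z,1}=h[u_{\lambda(z)}]\qquad\text{on }N(5\lambda(z)).
\]

Let $\psi_t$ be the flow on $X$ of the vector field $\beta(r/10)\,r\p_r$,
extended by zero. For $\lambda\leq1$ we have
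$\psi_{\log\lambda}(y,x)=(y,\lambda x)$ on $N(5)$. By Lemma \ref{copy}(2),
\[
\psi_{\log\lambda}^*\,h[u_\lambda]
=ds_p^2+u_\lambda(\lambda x)^{2/m}\lambda^2|dx|^2=h\qquad\text{on }N(5).
\]
So $\psi_{t\log\lambda(z)}^*H_{z,1}$, $t\in I$, is a further homotopy through
psc-metrics, relative to $\p D$, which ends in $\Riem^+_{std}(X)$.
\end{proof}

\section{The Main Theorem}

It remains to assemble the lemmas.

\begin{Theorem}\label{main}
Let $X$ be a smooth compact $n$-manifold and let $Y$ be the result of a surgery
on an embedded sphere $S^{p}\subset X$, where $n=p+q+1$ and $p,q\geq 2$. Then
$\Riem^{+}(X)$ is homotopy equivalent to $\Riem^{+}(Y)$.
\end{Theorem}

\begin{proof}
By Lemmas \ref{thin} and \ref{thick}, every map
$(D,\p D)\to(\Riem^+(X),\Riem^+_{std}(X))$, in every dimension $k\geq0$, is
homotopic relative to $\p D$ to a map into $\Riem^+_{std}(X)$. Hence the
inclusion $\Riem^+_{std}(X)\subset\Riem^+(X)$ is a weak homotopy equivalence
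\cite[\S4.1]{Hat}. In particular, if one of these spaces is empty then so is the
other.

The larger space is open in the Fr\'echet space of smooth symmetric $2$-tensors
on $X$. The smaller is open in the closed affine subspace of tensors equal to $h$
on $N(5)$. So both are metrizable Fr\'echet manifolds. By Palais \cite{Pal}, such
manifolds are dominated by CW-complexes, and a weak homotopy equivalence between
them is a homotopy equivalence.

The hypotheses are symmetric in $p$ and $q$. Exchanging their roles gives a
psc-metric $h'$ on $\R^{p+1}\times S^q\subset Y$, tubes $N'(\rho)$, and a
homotopy equivalence $\Riem^+_{std}(Y)\subset\Riem^+(Y)$. By \eqref{Y},
$X\setminus N(4)=Y\setminus N'(4)$, and by \eqref{neck}, $h=h'$ for
$4\leq r\leq5$. Therefore replacing $(N(5),h)$ by $(N'(5),h')$, and keeping the
metric elsewhere, is a homeomorphism $\Riem^+_{std}(X)\to\Riem^+_{std}(Y)$. We
obtain
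\[
\Riem^+(X)\simeq\Riem^+_{std}(X)\cong\Riem^+_{std}(Y)\simeq\Riem^+(Y).\qedhere
\]
\end{proof}

\begin{Remark}
The proof applies unchanged if $X$ has boundary and the surgery takes place in
the interior. To respect boundary conditions as well, allow any positive constant
multiple of $h$ in the definition of $\Riem^+_\rho(X)$, use $v/\kappa$ in place
of $v$ in Lemma \ref{thin}, and multiply $B_{\lambda,s}$ in Lemma \ref{thick} by
the constant belonging to $g_z$. Every step is then either a reparametrisation of
the family or a deformation supported in $N(10)$. So the subspaces of
$\Riem^+(X)$ and $\Riem^+(Y)$ defined by any common condition on the metric
outside this tube are weakly homotopy equivalent.
\end{Remark}

We close with the usual application to spin cobordism \cite[\S4]{Walsh}, whose
topological input goes back to \cite{GL}.

\begin{Corollary}
If $X_0$ and $X_1$ are spin cobordant, closed, simply connected spin manifolds of
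dimension $n\geq5$, then $\Riem^+(X_0)\simeq\Riem^+(X_1)$.
\end{Corollary}

\begin{proof}
A spin cobordism $W$ between them has dimension at least six, so it can be made
$2$-connected by interior surgeries. Both pairs $(W,X_i)$ are then $2$-connected.
By duality, $H_j(W,X_0)$ vanishes unless $3\leq j\leq n-2$, and is free for
$j=n-2$. Smale's handle cancellation theory \cite[Chapter VIII]{Kos} therefore
builds $W$ from $X_0\times I$ using only handles of index $3\leq j\leq n-2$. Each
handle effects a surgery with $p=j-1\geq2$ and $q=n-j\geq2$, to which Theorem
\ref{main} applies.
\end{proof}

\end{document}
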